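\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript,tikz}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scrY}{\EuScript{Y}}
\newcommand{\scrF}{\EuScript{F}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tw}{\operatorname{Tw}}

\title{Khovanov homology from Floer cohomology, by rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Abouzaid and Smith that
symplectic Khovanov cohomology is Khovanov homology over a field of
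characteristic zero, including the absolute grading. Like the original proof, it
starts from the formality of the symplectic arc algebra. The complexes which
Khovanov associates to braids are rigid, so the two braid group actions need only
be compared on the generating objects. That comparison comes from one explicit
count of holomorphic quadrilaterals, and no cup or cap bimodules enter on the
symplectic side.
\end{abstract}

\maketitle

\section{Introduction}

Let $\scrY_n$ be the variety of matrices in a transverse slice to the
$(n,n)$-nilpotent orbit of $\mathfrak{sl}_{2n}(\bC)$ having $2n$ prescribed
distinct eigenvalues. Seidel and Smith \cite{SS} attach a Lagrangian
$L_\wp\cong(S^2)^n$ in $\scrY_n$ to each crossingless matching $\wp$ of the
eigenvalues, and let $\Br_{2n}$ act by moving the eigenvalues around. Write
$\circ$ for the matching by $n$ nested arcs. If an oriented link $\kappa$ is the
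closure of a braid $\beta\in\Br_n$ of writhe $w$, they prove that
\begin{equation}\label{eq:def}
\Kh^k_{symp}(\kappa)=HF^{k+n+w}\big(L_\circ,(\beta\times\id)L_\circ\big)
\end{equation}
depends only on $\kappa$. As usual in this subject, the anticlockwise half-twist
$\sigma_i$, whose monodromy is a positive fibred Dehn twist, is drawn as a
negative crossing. Seidel and Smith conjectured that \eqref{eq:def} is a singly
graded form of Khovanov's invariant \cite{Kh00}. We give a new proof of the
following result.

\begin{Theorem}[Abouzaid--Smith \cite{AS19}]\label{thm:main}
For every oriented link $\kappa$, every field $\bk$ of characteristic zero and
every $k\in\bZ$,
\[
\Kh^k_{symp}(\kappa;\bk)\ \cong\ \bigoplus_{i-j=k}\Kh^{i,j}(\kappa;\bk).
\]
\end{Theorem}

Our starting point, which is also that of \cite{AS19}, is an earlier theorem. We
use its statement and nothing from its proof.

\begin{Theorem}[{\cite[Theorem 1.1]{AS16}}]\label{thm:formal}
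Over a field of characteristic zero, the full subcategory of the Fukaya category
of $\scrY_n$ on the Lagrangians of upper half-plane matchings is formal.
\end{Theorem}

The passage from Theorem \ref{thm:formal} to Theorem \ref{thm:main} in
\cite{AS19} has three parts. Cup bimodules are constructed, and shown to be
formal by counting discs in a partial compactification. The cohomology algebra is
identified with Khovanov's arc algebra $H$, by plumbing models and an inductive
choice of signs. Finally, the twists are expressed as cones of adjunction maps,
using Fukaya categories of Landau--Ginzburg models. The effect is to identify the
braid generators as \emph{functors}. However, \eqref{eq:def} only asks for their
values on the \emph{objects} $(\beta\times\id)L_\circ$, and these objects are
rigid, since $H^1((S^2)^n)=0$. We exploit this as follows.
\begin{itemize}
\item An $A_\infty$-automorphism of $H$ with trivial linear term fixes every
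rigid complex of graded projective modules (Lemma \ref{lem:rigid}). This removes
the need for formality of any bimodule.
\item The algebra $H$ is determined, uniquely up to rescaling objects, by its
structure as a module over $H^*(\scrY_n)$ together with Poincar\'e duality
(Proposition \ref{prop:recognise}). So no Floer product has to be computed, and
the action of a twist on morphisms is determined too.
\item It remains to know the twist of a single matching Lagrangian. This is given
by an exact triangle (Proposition \ref{prop:triangle}), proved by writing down
all the holomorphic curves in one moduli space. The module structure needed in
the previous step follows from the same triangle.
\end{itemize}
No result of \cite{AS19} is used. Besides Theorem \ref{thm:formal} and the
foundations of Fukaya categories, we quote only basic properties of Khovanov's
tangle complexes (Section \ref{sec:twists}) and of the Seidel--Smith construction
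(Section \ref{sec:setup}). We do not recover the auxiliary statements of
\cite{AS19} about functors, or about the arc algebra over $\bZ$.

Several of the ideas have precedents. The action of $H^*(\scrY_n)$ on $H$ is due
to Khovanov \cite{Kh04}. Its use on the symplectic side, the interpolation
between matchings by elementary steps, and the special role of the plait matching
come from \cite{AS16,AS19}; Lemma \ref{lem:cyclic}, which we reprove, is in
\cite{AS16}. Lemma \ref{lem:rigid} is an elementary relative of Seidel's theorem
that rigid modules are equivariant \cite{Sei12}. LePage and Shende \cite{LS}
compare braid actions by computing on generators and then constraining the
remaining automorphism. They treat Aganagic's invariant, which is a different
Floer theory, and their algebra lies in degree zero, so that higher terms do not
arise. Controlling curves by projection to $\Sym^n(\bC)$ is standard
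\cite{AS16,MS}, and detecting an exact triangle by a triple product follows
\cite[Section 3]{Sei08} and \cite{Auroux}.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:algebra} is pure
algebra. Section \ref{sec:triangle} proves the exact triangle, and Section
\ref{sec:iso} deduces Theorem \ref{thm:main}. Coefficients are in a field $\bk$
of characteristic zero throughout.

\section{Algebra}\label{sec:algebra}

\subsection{The arc algebra}
A \emph{planar matching} is an isotopy class of $n$ disjoint arcs in the upper
half-plane which join the points $1,\dots,2n$ in pairs. Each arc joins an odd
point to an even one, so a planar matching gives a bijection from the odd points
to the even points. Let $\bar b$ be the reflection of $b$ in the real axis, and
$\#(a,b)$ the number of circles in $a\cup\bar b$. This is the number of cycles of
the permutation $b^{-1}a$. Put $d(a,b)=n-\#(a,b)$.

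Let $R=\bk[v_1,\dots,v_{2n}]$ with $\deg v_j=2$, and let $R_{ab}$ be the quotient
of $R$ by all $v_j^2$ and by $v_j-v_k$ for each arc $(j,k)$ of $a$ or of $b$. It
is a tensor product of copies of $\bk[v]/v^2$, one for each circle of
$a\cup\bar b$.

Call $a$ and $b$ \emph{adjacent} if $d(a,b)=1$. Then $b^{-1}a$ is the
transposition of two odd points $j,k$, and hence $d(c,b)=d(c,a)\pm1$ for every
$c$. We set
\[
\omega_{ab}=\omega_{ba}=v_j+v_k .
\]
This element is non-zero in every $R_{cc'}$, because $2\neq0$. Let $o$ be the
\emph{plait} matching $\{(1,2),(3,4),\dots\}$, and put $\ell(a)=d(o,a)$.

We view the arc algebra of \cite{Kh02} as a category $H$ whose objects are the
planar matchings. The space $H(a,b)$ of morphisms $a\to b$ is the free rank one
$R_{ab}$-module on a generator $\alpha_{ab}$, which labels every circle by $1$.
Composition is $R$-bilinear, and is defined by the TQFT of the Frobenius algebra
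$\bk[v]/v^2$, with coproduct $1\mapsto1\otimes v+v\otimes1$ and
$v\mapsto v\otimes v$. If $a,b$ are adjacent, composition with $\alpha_{ab}$ is a
single saddle map, so
\begin{equation}\label{eq:relations}
\alpha_{ba}\alpha_{ab}=\omega_{ab},\qquad
\alpha_{ab}\alpha_{ca}=\alpha_{cb}\quad\text{if }d(c,b)=d(c,a)+1 .
\end{equation}
We grade $H$ by $\deg\alpha_{ab}=d(a,b)+\ell(a)-\ell(b)$, which is always even.
Up to shifting the objects, this \emph{internal} degree is minus the quantum
degree $j$ of \cite{Kh00}.

A \emph{path} is a sequence of planar matchings, each adjacent to the next. A
\emph{geodesic} from $a$ to $b$ is a path with $d(a,b)$ steps; along it,
$d(a,\cdot)$ necessarily increases at each step.

\begin{Lemma}\label{lem:comb}
Any two planar matchings $a,b$ are joined by a geodesic, and
$\alpha_{ab}\alpha_{oa}\neq0$.
\end{Lemma}

\begin{proof}
If $a\ne b$, let $(j,k)$ be innermost among the arcs of $b$ not in $a$. The
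points between $j$ and $k$ are then matched among themselves by $a$. Replacing
the arcs $(j,j'),(k,k')$ of $a$ by $(j,k),(j',k')$ therefore gives a planar
matching. It is adjacent to $a$, and its distance to $b$ is smaller by one. The
first claim follows by induction.

The product $\alpha_{ab}\alpha_{oa}$ is the value of the TQFT on a surface with
boundary $o\cup\bar b$. Capping off that boundary gives the closed surface
obtained from the trivalent graph $o\cup a\cup b$ by attaching a disc to each
cycle which alternates between two of the three matchings. Embed the graph in the
plane, with $o$ on the real axis, $a$ above and $b$ below. The anticlockwise
order of the edges is $(o,a,b)$ at odd vertices and $(o,b,a)$ at even ones. So
the faces of each component of the graph are exactly its alternating cycles, and
the closed surface is a union of spheres. The product is thus a tensor product of
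iterated coproducts of $1$, which is non-zero.
\end{proof}

\subsection{Recognising the arc algebra}

\begin{Proposition}\label{prop:recognise}
Let $B$ be a graded category on the planar matchings, whose morphism spaces are
graded $R$-modules and whose composition is $R$-bilinear. Suppose that
\begin{enumerate}
\item[(i)] $B(a,b)$ is free of rank one over $R_{ab}$, on a homogeneous generator
$\xi_{ab}$, with $\xi_{aa}=1$;
\item[(ii)] if $a,b$ are adjacent, $\xi_{ba}\xi_{ab}$ is non-zero and has degree
$2$.
\end{enumerate}
Then, after shifting the objects of $B$, there is a graded $R$-linear isomorphism
$H\cong B$ which is the identity on objects. Moreover, every graded $R$-linear
automorphism of $H$ which fixes the objects is conjugation by scalars
$\lambda_a\in\bk^\times$.
\end{Proposition}

\begin{proof}
Let $a,b$ be adjacent, with $\omega_{ab}=v_j+v_k$. The element $v_j-v_k$ kills
$\xi_{ab}$, and its annihilator in the degree two part of $R_{aa}$ is spanned by
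$\omega_{ab}$. So $\xi_{ba}\xi_{ab}$ is a non-zero multiple of $\omega_{ab}$. We
claim that
\begin{equation}\label{eq:generates}
\xi_{ab}\xi_{ca}\ \text{ generates }B(c,b)\quad\text{if }d(c,b)=d(c,a)+1 .
\end{equation}
Write $\xi_{ab}\xi_{ca}=r\xi_{cb}$ and $\xi_{ba}\xi_{cb}=r'\xi_{ca}$, with $r,r'$
homogeneous. Then $rr'\xi_{ca}$ is a non-zero multiple of $\omega_{ab}\xi_{ca}$,
so one of $r,r'$ is a non-zero scalar. It cannot be $r'$, since $B(c,b)$ has
smaller dimension than $B(c,a)$ and so cannot surject onto it. This proves
\eqref{eq:generates}.

Fix the generators $\xi_{oa}$, and shift the objects so that these have degree
zero. For adjacent $a,b$ with $\ell(b)=\ell(a)+1$, there are now unique choices
of $\xi_{ab}$ and $\xi_{ba}$ for which
\begin{equation}\label{eq:normalise}
\xi_{ab}\xi_{oa}=\xi_{ob},\qquad \xi_{ba}\xi_{ab}=\omega_{ab}.
\end{equation}
They have degrees $0$ and $2$. It follows that
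$\xi_{ba}\xi_{ob}=\omega_{ab}\xi_{oa}$. Also $\xi_{ab}\xi_{ba}=\omega_{ab}$, as
one sees by computing $\xi_{ab}\xi_{ba}\xi_{ab}$ in two ways. The $\alpha$'s
satisfy the same identities, by \eqref{eq:relations}.

For a path $\gamma$ from $a$ to $c$, let $\xi_\gamma$ and $\alpha_\gamma$ be the
products of the generators along its steps. Let $\omega_\gamma\in R$ be the
product of the $\omega$'s over those steps at which $\ell$ decreases. Then
\[
\xi_\gamma\,\xi_{oa}=\omega_\gamma\,\xi_{oc},\qquad
\alpha_\gamma\,\alpha_{oa}=\omega_\gamma\,\alpha_{oc}.
\]
If $\gamma$ is a geodesic then $\alpha_\gamma=\alpha_{ac}$. By the second
equation and Lemma \ref{lem:comb}, the image of $\omega_\gamma$ in $R_{oc}$ is
non-zero and independent of the geodesic. By \eqref{eq:generates}, the elements
$\xi_\gamma$ for geodesics $\gamma$ are homogeneous generators of $B(a,c)$, hence
proportional. The first equation now shows that they are equal. We take their
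common value as $\xi_{ac}$, which is consistent with the choices already made.

The assignment $\alpha_{ac}\mapsto\xi_{ac}$ defines graded $R$-linear
isomorphisms $H(a,c)\to B(a,c)$. Every $\alpha$ is a product of generators for
adjacent pairs, so to prove multiplicativity it is enough to compute
$\xi_{bc}\xi_{ab}$ for $b,c$ adjacent. If $d(a,c)=d(a,b)+1$, this is $\xi_{ac}$.
Otherwise $\xi_{ab}=\xi_{cb}\xi_{ac}$, and the product is $\omega_{bc}\xi_{ac}$.
The same computation holds in $H$.

For the last statement, conjugate the automorphism by scalars so that it fixes
each $\alpha_{oa}$. By the uniqueness in \eqref{eq:normalise} it then fixes the
generators for adjacent pairs, and so is the identity.
\end{proof}

\subsection{Twist functors and rigid complexes}\label{sec:twists}
Let $\Tw H$ be the dg category of twisted complexes over $H$, and write $P_a$ for
$a$ viewed as an object there. A \emph{graded complex} is a bounded complex of
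finite sums of even internal shifts of the $P_a$, with differential of internal
degree zero. Adding the homological and internal degrees makes it an object of
$\Tw H$. Morphism complexes between graded complexes retain both gradings, and an
unqualified ``degree'' means their sum. We call $C$ \emph{rigid} if
$H^1\hom(C,C)=0$.

Khovanov \cite{Kh02} associates to the crossing $\sigma_i$ a complex of bimodules
$T_i=(U_i\to H)$. Here $U_i$ is the bimodule of the cup-cap tangle, and the
differential is the saddle map. We keep the term $H$ unshifted, so that $T_i$ is
evenly graded. Tensoring with $T_i$ is a dg endofunctor of $\Tw H$ which
preserves graded complexes. We need the following properties, of which the first
three are in \cite{Kh02}.
\begin{enumerate}
\item[(K1)] $T_i$ is invertible up to homotopy. Its inverse $T_i^{-1}$ is a shift
of the complex of the opposite crossing, and also preserves graded complexes.
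\item[(K2)] $T_iP_a$ lies in homological degrees $-1$ and $0$. If $(i,i+1)$ is an
arc of $a$, it is homotopy equivalent to a shift of $P_a$. Otherwise it is the
cone of $\alpha_{a'a}$, where $a'$ is adjacent to $a$ and contains the arc
$(i,i+1)$.
\item[(K3)] For a word $\beta$ in the generators of $\Br_n\subset\Br_{2n}$, let
$T_\beta$ be the corresponding composite. Then $\hom(P_\circ,T_\beta P_\circ)$ is
the Khovanov complex of the closure of $\beta$, up to a shift of bigrading which,
for fixed $n$, is an affine function of the writhe.
\item[(K4)] Let $s_i$ be the involution of $R$ which exchanges $v_i$ with
$-v_{i+1}$ and fixes the other variables. Then $T_i(r\cdot\id_{P_a})$ is
homotopic to $s_i(r)\cdot\id_{T_iP_a}$.
\end{enumerate}
Property (K4) is the familiar rule for moving a dot past a crossing. The reverse
saddle $H\to U_i$ is a null-homotopy for the sum of $v_i$ acting at one end of
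the tangle and $v_{i+1}$ acting at the other.

\begin{Lemma}\label{lem:rigid}
Let $\Psi:\Tw H\to\Tw H$ be an $A_\infty$-functor. Suppose there are isomorphisms
$\Psi P_a\cong P_a$ under which $\Psi$ induces the identity of $H$. Then
$\Psi C\cong C$ for every rigid graded complex $C$.
\end{Lemma}

\begin{proof}
Up to isomorphism, $\Psi$ is the extension to twisted complexes of an
$A_\infty$-functor $\psi:H\to H$ with $\psi^1=\id$; see
\cite[Sections 2 and 3]{Sei08}. If $C$ has differential $\partial$, then $\Psi C$
therefore has the same underlying object as $C$, with differential
\[
\partial'=\partial+\partial_2+\partial_3+\cdots,\qquad
\partial_k=\psi^k(\partial,\dots,\partial).
\]
Here $\partial_k$ has degree one and homological degree $k$. Let $k\geq2$ be
minimal with $\partial_k\ne0$. The part of $(\partial')^2=0$ in homological
degree $k+1$ says that $\partial_k$ is closed in $\hom(C,C)$. By rigidity
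$\partial_k=\partial\eta-\eta\partial$, where $\eta$ has degree zero and
homological degree $k-1\geq1$. Conjugating $\partial'$ by $1+\eta$ removes
$\partial_k$, and otherwise changes only terms of homological degree greater than
$k$. Since $C$ is bounded, finitely many such steps turn $\partial'$ into
$\partial$.
\end{proof}

\begin{Proposition}\label{prop:compare}
Let $\Phi:\Tw H\to\Tw H$ be a cohomologically full and faithful
$A_\infty$-functor. Suppose that for each $a$ there is an isomorphism
$\Phi P_a\cong T_iP_a[m_a]$ which takes $\Phi(r\cdot\id)$ to $s_i(r)\cdot\id$ for
all $r\in R$. Then there is an integer $m$ such that $\Phi C\cong T_iC[m]$ for
every rigid graded complex $C$.
\end{Proposition}

\begin{proof}
The functor $\Psi=T_i^{-1}\Phi$ is cohomologically full and faithful, and sends
$P_a$ to $P_a[m_a]$. Every $H(a,b)$ is non-zero and finite-dimensional, so all
the $m_a$ equal a single integer $m$. Then $\Psi[-m]$ induces a graded
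automorphism of $H$ fixing the objects, and this is $R$-linear by (K4). By
Proposition \ref{prop:recognise}, it becomes the identity once the isomorphisms
$\Psi P_a[-m]\cong P_a$ are rescaled. Apply Lemma \ref{lem:rigid}.
\end{proof}

\section{The exact triangle}\label{sec:triangle}

\subsection{Geometric set-up}\label{sec:setup}
Regard the eigenvalues as $2n$ marked points in $\bC$, the roots of a polynomial
$p$, and let
\[
A=\{xy=p(z)\}\subset\bC^3 .
\]
An embedded arc $\gamma$ joining two marked points, and avoiding the others,
defines a Lagrangian sphere $V_\gamma=\{z\in\gamma,\ |x|=|y|\}\subset A$. Its two
\emph{poles} are the points $x=y=0$ over the ends of $\gamma$, and we identify
them with those marked points. From now on a \emph{matching} is any collection of
$n$ disjoint such arcs. We use the following facts from
\cite[Sections 4 and 5]{SS} and \cite[Theorems 1.1 and 1.2, Section 2]{Man}; see
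also \cite[Section 5]{AS16}.
\begin{enumerate}
\item[(S1)] $\scrY_n$ is an open subset of $\Hilb^{[n]}(A)$, in families as the
marked points vary. Projection to the $z$-plane gives a holomorphic map
$\zeta:\scrY_n\to\Sym^n(\bC)$. Away from the diagonal of $\Sym^n(\bC)$, the space
$\scrY_n$ consists of all unordered $n$-tuples in $A$ with distinct
$z$-coordinates.
\item[(S2)] The exact K\"ahler form can be deformed to be of product type near
the Lagrangians under consideration, in such a way that $L_\wp$ becomes
$\prod_{\gamma\in\wp}V_\gamma$. Gradings are taken with respect to the complex
volume form which is the product of the forms $dx\wedge dz/x$ on the factors.
\item[(S3)] Parallel transport along a path of configurations of marked points
takes $L_\wp$ to the Lagrangian of the transported matching, up to Hamiltonian
isotopy. It is defined on arbitrarily large compact subsets and lifts to graded
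Lagrangians, and so gives an equivalence of Fukaya categories of closed exact
branes.
\item[(S4)] Up to Hamiltonian isotopy, $L_\wp$ is unchanged by an isotopy of
$\wp$, or by sliding one arc over another (the Markov I lemma of \cite{SS}).
\end{enumerate}

Let $\scrF$ be the $\bZ$-graded Fukaya category of closed exact branes in
$\scrY_n$, with the conventions of \cite{Sei08}. Each $L_\wp$ has a unique spin
structure, so defines an object of $\scrF$ up to shift. We write $\Phi_i$ for the
autoequivalence defined by $\sigma_i$. The graded brane
$(\beta\times\id)L_\circ$ in \eqref{eq:def} is obtained by applying the
$\Phi_i^{\pm1}$ in succession. At one point we compute with a pair of cleanly
intersecting Lagrangians, and there we use the usual Morse--Bott model
\cite{Poz,BC,She}. We also use Poincar\'e duality \cite[Section 12]{Sei08}: the
product $HF^{2n-*}(L',L)\otimes HF^*(L,L')\to HF^{2n}(L,L)\cong\bk$ is a perfect
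pairing.

Let $E_j\subset A$ be the line $x=0$ in the fibre over the $j$-th marked point.
The sum of the pullbacks of $E_j$ to $A^n$ descends to $\Sym^n(A)$, and so
defines a class $e_j\in H^2(\scrY_n)$. The line $E_j$ meets $V_\gamma$ only when
$\gamma$ ends at $j$, and then once transversely. Moreover $\sum_jE_j$ is the
divisor of the function $x$. Hence, if $\gamma\in\wp$ joins $j$ to $k$, the
classes $e_j$ and $-e_k$ restrict on $L_\wp$ to the same generator of
$H^2(V_\gamma)$. Define
\[
R\longrightarrow H^*(\scrY_n),\qquad v_j\longmapsto(-1)^je_j .
\]
Then $R\to H^*(L_\wp)$ is always onto. When the marked points are $1,\dots,2n$
and $a$ is planar, it identifies $H^*(L_a)$ with $R_{aa}$.

The closed-open map $H^*(\scrY_n)\to HH^*(\scrF)$ makes $r\in R$ act naturally on
all objects of $\Tw\scrF$, by endomorphisms $r_X$. For a Lagrangian $L$, the
class $r_L\in HF^*(L,L)=H^*(L)$ is the restriction of $r$. In particular Floer
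groups are $R$-modules and products are $R$-bilinear. The lines $E_j$ move with
the marked points, so the monodromy of $\sigma_i$ exchanges $e_i$ and $e_{i+1}$
and fixes the other $e_j$. Thus
\begin{equation}\label{eq:equivariant}
\Phi_i(r_L)=s_i(r)_{\Phi_iL}.
\end{equation}

\subsection{Degrees}
On $V_\gamma$, the phase of $dx\wedge dz/x$ is that of $\dot\gamma$, up to a
constant. A grading of $V_\gamma$ is therefore a real lift $\vartheta$ of
$\arg(\dot\gamma)/\pi$ modulo $\bZ$. Suppose that $\gamma,\gamma'$ leave a marked
point in different directions, and let $\varphi\in(0,2\pi)$ be the clockwise
angle from $\gamma$ to $\gamma'$. Near that point $z$ is quadratic in $(x,y)$,
and the tangent planes of the two spheres differ by multiplication by
$e^{-\bi\varphi/2}$, where $\bi=\sqrt{-1}$. So the common pole is a transverse
intersection point, and its degree in $CF^*(V_\gamma,V_{\gamma'})$ is
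\begin{equation}\label{eq:degree}
\vartheta'-\vartheta+\varphi/\pi .
\end{equation}
For product Lagrangians, degrees add over the factors.

Say that $(\wp,\wp')$ is a \emph{good pair} if the arcs of $\wp$ and $\wp'$ meet
only at their ends, which they leave in different directions. Then $\wp\cup\wp'$
is a disjoint union of embedded circles with corners. On each circle the corners
fall into two alternating classes. At the \emph{lower} corners, the clockwise
angle from $\wp$ to $\wp'$ is the interior angle of the circle. At the
\emph{upper} corners it is the exterior one.

\begin{Lemma}\label{lem:degrees}
Let $(\wp,\wp')$ be a good pair with $c$ circles. Then $L_\wp$ and $L_{\wp'}$
meet transversely in $2^c$ points, given by choosing one class of corners on each
circle. Changing one choice from lower to upper raises the degree in
$CF^*(L_\wp,L_{\wp'})$ by $2$. In particular, the differential vanishes.
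\end{Lemma}

\begin{proof}
An intersection point is a set of marked points containing exactly one end of
each arc of either matching, which gives the first claim. Traverse a circle
anticlockwise. Its sides in $\wp'$ run from lower to upper corners, and its sides
in $\wp$ from upper to lower ones. Let $\theta_q$ be the interior angle at a
corner $q$. By \eqref{eq:degree}, the difference of degrees multiplied by $\pi$
is the sum of $\sum_q(\pi-\theta_q)$ and the total turning of the sides. That sum
is $2\pi$ for an embedded circle.
\end{proof}

\subsection{A count of quadrilaterals}
Let $\wp$ be a matching, and $\delta$ an arc which joins ends of two different
arcs of $\wp$ and is otherwise disjoint from $\wp$. These three arcs form an
embedded path. Let $\wp_\delta$ be obtained from $\wp$ by replacing the two arcs
by $\delta$ and a push-off of that path, with the same ends as the path. The two
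possible push-offs differ by a slide over $\delta$. Let $\sigma_\delta$ be the
anticlockwise half-twist along $\delta$.

\begin{Proposition}\label{prop:triangle}
For suitable gradings, $L_{\sigma_\delta\wp}$ is isomorphic in $\Tw\scrF$ to the
cone of a class $f$ which spans the lowest degree part of
$HF^*(L_{\wp_\delta},L_\wp)$.
\end{Proposition}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.5]
\fill[black!12] (-1,0)--(1,0)--(0,-1)--cycle;
\draw[thick] (0,0) ellipse (2 and 1);
\draw[thick] (-1,0)--(1,0);
\draw[thick,dashed] (-1,0)--(0,-1) (1,0)--(0,1);
\draw[thick,dotted] (1,0)--(0,-1) (-1,0)--(0,1);
\foreach \q in {(-1,0),(1,0),(0,1),(0,-1)} \fill \q circle (0.04);
\node[left] at (-1,0) {$-1$}; \node[right] at (1,0) {$1$};
\node[above] at (0,1) {$\bi$}; \node[below] at (0,-1) {$-\bi$};
\node at (0,-0.4) {$\Delta$};
\node[above] at (0,0) {$K_0,K_3$};
\node[right] at (2,0) {$K_0$}; \node[left] at (-2,0) {$K_3$};
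\node at (0.78,0.55) {$K_1$}; \node at (-0.78,-0.55) {$K_1$};
\node at (-0.78,0.55) {$K_2$}; \node at (0.78,-0.55) {$K_2$};
\end{tikzpicture}
\caption{The four matchings, with their remaining arcs omitted.}\label{fig:kite}
\end{figure}

By (S3), we may assume that the path has the straight sides $[-\bi,-1]$,
$\delta=[-1,1]$ and $[1,\bi]$, and that the other $n-2$ arcs of $\wp$ lie outside
the ellipse through $\pm\bi$ and $\pm2$. Consider the Lagrangians of the four
matchings in Figure \ref{fig:kite}:
\begin{align*}
K_0&:\ [-1,1],\ \text{right half of the ellipse};&
K_1&:\ [-1,-\bi],\ [1,\bi];\\
K_3&:\ [-1,1],\ \text{left half of the ellipse};&
K_2&:\ [-\bi,1],\ [-1,\bi].
\end{align*}
To complete each of these to a matching, replace every other arc of $\wp$ by four
nearby arcs with the same ends, disjoint elsewhere and with distinct tangents at
the ends. Choose one end, and assign the four arcs to $K_0,K_1,K_2,K_3$ in
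clockwise order there, within a small sector. Let $Q$ consist of these chosen
ends together with $\bi$. At every point of $Q$ the four matchings then occur in
clockwise order. Up to shift,
\[
K_0\cong K_3\cong L_{\wp_\delta},\qquad K_1\cong L_\wp,\qquad
K_2\cong L_{\sigma_\delta\wp}.
\]

All pairs among the four matchings are good, except for $(K_0,K_3)$. By Lemma
\ref{lem:degrees}, the generators of lowest degree in $CF^*(K_0,K_1)$,
$CF^*(K_1,K_2)$ and $CF^*(K_2,K_3)$ are respectively
\[
f=\{-1\}\cup Q,\qquad g=\{-\bi\}\cup Q,\qquad h=\{1\}\cup Q .
\]
The Lagrangians $K_0$ and $K_3$ meet cleanly in copies of $V=V_{[-1,1]}$. Using a
perfect Morse function on each copy, the same calculation shows that
$CF^*(K_0,K_3)$ has zero differential, and that its lowest degree part is spanned
by the unit class $\epsilon$ of the component $V\times Q$.

Let $\Delta$ be the closed triangle with vertices $-1,-\bi,1$. Apply
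\eqref{eq:degree} to $|f|+|g|+|h|-|\epsilon|$. The gradings cancel, as do the
angles at the points of $Q$. What is left is the angle sum of $\Delta$ divided by
$\pi$, which is $1$. We may therefore choose gradings with
\[
|f|=|g|=|\epsilon|=0,\qquad |h|=1 .
\]

\begin{Lemma}\label{lem:count}
For sufficiently small perturbation data, $\mu^3(h,g,f)=\pm\epsilon$.
\end{Lemma}

\begin{proof}
The coefficient of $\epsilon$ counts quadrilaterals with boundary on
$K_0,\dots,K_3$, with corners $f,g,h$, and whose output corner maps to a chosen
point of $V\times Q$. We choose that point away from the poles of $V$. It
suffices to show that for the integrable complex structure there is exactly one
such quadrilateral, that it is regular, and that there are no broken ones. Gromov
compactness and the implicit function theorem then give the same count after a
small perturbation.

\emph{Multiplicities.} Let $G\subset\bC$ be the union of the arcs of all four
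matchings. Let $u$ be any holomorphic polygon with boundary on the $K_j$, and
view $\zeta\circ u$ as a holomorphic family of monic polynomials of degree $n$.
For $t\notin G$, let $m_u(t)\geq0$ be the number of points of the domain, with
multiplicity, at which $t$ is a root. By the argument principle, $m_u(t)$ is the
winding number about $t$ of the cycle traced by the roots along the boundary.
Along a side of $u$ each root stays in one arc, so $m_u$ is determined by the
corners of $u$.

A local branch of a root which stays in $G$ is constant, by the open mapping
theorem. Also, a holomorphic disc in a fibre $\{xy=\text{const}\}$ with $|x|=|y|$
on its boundary is constant, by the maximum principle. Hence $u$ is constant if
$m_u\equiv0$.

\emph{The moduli space.} Let $u$ have corners $f,g,h$ and output anywhere on
$V\times Q$. The boundary cycle is $\partial\Delta$, so $m_u$ is $1$ inside
$\Delta$ and $0$ outside. All roots therefore lie in $\Delta\cup G$. Near the
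corner $g$, the $n-1$ roots close to $Q$ avoid $\Delta$, so they are constant. By
analytic continuation the points of $Q$ are roots everywhere. The remaining root
is a holomorphic function which takes the sides of the domain into the sides of
$\Delta$ and has degree one, so it identifies the domain with $\Delta$. The
output corresponds to some $t\in(-1,1)$.

The roots are everywhere distinct, so by (S1) $u$ is an $n$-tuple of maps to $A$.
The $n-1$ maps lying over $Q$ are constant. The last one is a section
$z\mapsto(x(z),y(z),z)$ over $\Delta$, with $x$ and $y$ bounded and non-zero away
from the vertices. The harmonic function
\[
\log|x/y|=\log|x^2/p|=-\log|y^2/p|
\]
vanishes on the open sides and grows at most logarithmically at the vertices. By
the Phragm\'en--Lindel\"of principle it is zero. Thus, for a fixed branch of
$\sqrt p$ on $\Delta$,
\[
(x,y)=\big(\lambda\sqrt{p(z)},\ \lambda^{-1}\sqrt{p(z)}\big),\qquad|\lambda|=1 .
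\]
Conversely, every pair $(\lambda,t)$ gives a solution. Evaluation at the output
is a diffeomorphism from this moduli space $S^1\times(-1,1)$ onto the complement
of the poles in $V$.

\emph{Regularity.} We show that the linearised operator is onto, even with the
domain held fixed. It splits over the $n$ factors. At a point of $Q$ the boundary
conditions are linear Lagrangian subspaces, so there is no kernel, by Stokes'
theorem. The index is zero by \eqref{eq:degree}, because the three clockwise
angles between consecutive arcs add up to the angle from the first to the last.
These factors are therefore regular.

In the remaining factor the output puncture is removable, and by the circle
symmetry we may take $\lambda=1$. The section then lies in the fixed curve of the
involution $x\leftrightarrow y$, which preserves the boundary conditions. So the
operator is the sum of a tangential and a normal operator, each on a line bundle.
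The tangential one is that of an embedded triangle with convex corners in a
Riemann surface, and is onto \cite[Section 13]{Sei08}. The normal one has the
non-zero element $(\bi x,-\bi y,0)$ in its kernel. Pairing this with a non-zero
element of the cokernel would give a non-zero holomorphic one-form on the disc,
real on the boundary and without poles at the punctures. Doubling the disc shows
that there is no such form.

\emph{Compactness.} Exactness rules out sphere and disc bubbles. In a broken
quadrilateral the multiplicities of the pieces are non-negative, and add up to
$1$ inside $\Delta$ and $0$ outside. So just one piece is non-constant, and its
boundary covers $\partial\Delta$. It therefore has sides on $K_1$, on $K_2$, and
on $K_0$ or $K_3$. In particular no strip can break off. The only remaining
possibility is a pair of triangles, of which the one carrying the output is
constant. That triangle has a side on $K_1$ or $K_2$, so the output is at a pole
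of $V$, which we have excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:triangle}]
Since $K_3$ is isomorphic to a shift of $K_0$, the lowest degree class $\epsilon$
is an isomorphism. By Lemma \ref{lem:degrees}, the groups $HF^*(K_0,K_1)$ and
$HF^*(K_1,K_2)$ lie in degrees $[0,2n-2]$, and $HF^*(K_2,K_3)$ lies in degrees
$[1,2n-1]$. Poincar\'e duality gives
\begin{equation}\label{eq:vanish}
HF^{\le1}(K_1,K_0)=HF^{\le1}(K_1,K_3)=HF^{\le1}(K_2,K_1)=HF^{\le0}(K_0,K_2)=0 .
\end{equation}
The differentials vanish, so the same holds for cochains. In particular
$\mu^2(g,f)=0$ and $\mu^2(h,g)=0$.

Let $C$ be the cone of $f$, and $q:C\to K_0[1]$ the projection. We have $q\neq0$,
since otherwise $f$ would have a left inverse in $HF^0(K_1,K_0)=0$. The
off-diagonal part of $\hom^0(C,C)$ vanishes, by \eqref{eq:vanish} and because $f$
has lowest degree. As $f\ne0$, it follows that $H^0\hom(C,C)=\bk$.

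Because $\mu^2(g,f)=0$, the element $g$ defines a closed morphism
$\phi:C\to K_2$. The two components of the composite $h\phi$ are
$\pm\mu^3(h,g,f)$ and $\pm\mu^2(h,g)$, so Lemma \ref{lem:count} gives
$h\phi=\pm\epsilon q$. On the other hand, $f\epsilon^{-1}h$ lies in
$HF^1(K_2,K_1)=0$, so $\epsilon^{-1}h=q\psi$ for some $\psi:K_2\to C$. Then
$q\psi\phi=\pm q\neq0$, so $\psi\phi$ is a non-zero scalar. Consequently
$\phi\psi$ is non-zero in $HF^0(K_2,K_2)=\bk$, and $\phi$ is an isomorphism.
\end{proof}

\subsection{The module structure}

\begin{Lemma}\label{lem:cyclic}
For planar matchings $a,b$, the group $HF^*(L_a,L_b)$ is a free $R_{ab}$-module
of rank one.
\end{Lemma}

\begin{proof}
We first show that $HF^*(L_{\wp'},L_\wp)$ is a cyclic $R$-module for every good
pair, by downward induction on the number $c$ of circles. If $c=n$, every circle
is a bigon. Working from the innermost bigons outwards, one passes from $\wp$ to
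$\wp'$ by isotopies and slides. So the two branes agree up to shift, and the
module is $H^*(L_\wp)$, which is cyclic.

If $c<n$, let $\delta$ be an arc of $\wp'$ on a circle which is not a bigon.
Proposition \ref{prop:triangle} gives an exact sequence of $R$-modules
\[
\cdots\to HF^*(L_{\wp'},L_{\wp_\delta})\to HF^*(L_{\wp'},L_\wp)\to
HF^*(L_{\wp'},L_{\sigma_\delta\wp})\to\cdots
\]
After a small isotopy, $(\wp',\wp_\delta)$ is a good pair with $c+1$ circles. By
Lemma \ref{lem:degrees}, the first two groups have dimensions $2^{c+1}$ and
$2^c$. The third also has dimension $2^c$, since $\sigma_\delta$ preserves
$\wp'$. The first map therefore has rank $(2^{c+1}+2^c-2^c)/2=2^c$. It is onto,
and its source is cyclic by induction.

By the case $c=n$, we have $L_b\cong L_{\bar b}$ up to shift. Since $(a,\bar b)$
is a good pair, $HF^*(L_a,L_b)$ is cyclic of dimension $2^{\#(a,b)}$. The action
of $R$ factors through both $H^*(L_a)$ and $H^*(L_b)$, hence through $R_{ab}$,
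which has the same dimension.
\end{proof}

\section{The isomorphism}\label{sec:iso}

Take the marked points to be $1,\dots,2n$, and let $B(a,b)=HF^*(L_a,L_b)$. Lemma
\ref{lem:cyclic} is hypothesis (i) of Proposition \ref{prop:recognise}. If $a,b$
are adjacent, the top class of $B(a,b)$ is $r\xi_{ab}$ with $\deg r=2n-2$. By
Poincar\'e duality, its product with the bottom class $\xi_{ba}$ is non-zero of
degree $2n$. This gives hypothesis (ii). Thus $B\cong H$ as graded $R$-linear
categories, for suitable gradings of the $L_a$. By Theorem \ref{thm:formal}, this
isomorphism is induced by a cohomologically full and faithful $A_\infty$-functor
\[
\iota:\Tw H\longrightarrow\Tw\scrF,\qquad \iota P_a=L_a .
\]

\begin{Proposition}\label{prop:intertwine}
There are integers $m_i$ such that, for every rigid graded complex $C$,
\[
\Phi_i^{\pm1}(\iota C)\ \cong\ \iota(T_i^{\pm1}C)[\pm m_i].
\]
\end{Proposition}

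\begin{proof}
We claim that $\Phi_iL_a$ is isomorphic to a shift of $\iota(T_iP_a)$. If
$(i,i+1)$ is an arc of $a$, both are shifts of $L_a$, by (S3) and (K2). Otherwise
apply Proposition \ref{prop:triangle} with $\delta=[i,i+1]$. The upper push-off
gives the matching $a'$ of (K2), so $\Phi_iL_a$ is a shift of the cone of a
non-zero multiple of $\alpha_{a'a}$. This proves the claim. It follows that
$\Phi_i$ preserves the essential image of $\iota$, and so induces a
cohomologically full and faithful endofunctor of $\Tw H$.

To apply Proposition \ref{prop:compare}, we must check that $\Phi_i(r\cdot\id)$
corresponds to $s_i(r)\cdot\id$. By \eqref{eq:equivariant} and naturality, it is
enough to show that the closed-open action of $r$ on $\iota(T_iP_a)$ corresponds
to $r\cdot\id$, and we may assume $\deg r=2$. Pulled back along $\iota$, that
action is given by a Hochschild cocycle $(r^0,r^1,\dots)$ of $H$ with
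$r^0=r\cdot\id$. On the two-term complex $T_iP_a$, with differential $\partial$,
it is $r^0+r^1(\partial)$. The second term has degree two and homological degree
one. Its internal degree is therefore odd, so it vanishes.

Proposition \ref{prop:compare} now proves the statement for $\Phi_i$. For
$\Phi_i^{-1}$, apply that statement to $T_i^{-1}C$, which is rigid by (K1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa$ be the closure of a word $\beta$ in the generators of $\Br_n$. The
complex $P_\circ$ is rigid, because $H$ is evenly graded. By (K1), it stays rigid
when we apply any sequence of the functors $T_i^{\pm1}$. Using Proposition
\ref{prop:intertwine} once for each letter of $\beta$, we find that
$(\beta\times\id)L_\circ$ is isomorphic to $\iota(T_\beta P_\circ)$, shifted by
the sum of the corresponding integers $\pm m_i$. The total degree on the Khovanov
complex is $i-j$, up to shift. So (K3) and \eqref{eq:def} give
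\[
\Kh^k_{symp}(\kappa)\ \cong\bigoplus_{i-j=k+\nu(\beta)}\Kh^{i,j}(\kappa).
\]
Here $\nu(\beta)$ is the sum of a constant $\nu_0$ and of a term $\pm\nu_l$ for
each letter $\sigma_l^{\pm1}$ of $\beta$, where the integers
$\nu_0,\dots,\nu_{n-1}$ do not depend on $\beta$.

It remains to see that these integers vanish. The empty word and the one-letter
words $\sigma_l$ close up to unlinks. The collapsed Khovanov homology of the
$c$-component unlink is $H^{*+c}((S^2)^c)$. So is its symplectic Khovanov
cohomology, by \eqref{eq:def} for the trivial braid on $c$ strands and the
invariance theorem of \cite{SS}. A non-zero finite-dimensional graded space is
not isomorphic to a non-trivial shift of itself. Hence $\nu_0=0$, and then
$\nu_l=0$ for all $l$.
\end{proof}

\begin{Remark}
Outside Theorem \ref{thm:formal}, the only property of $\bk$ we used is that
$2\neq0$. The conclusion of Theorem \ref{thm:main} therefore holds over any field
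of odd characteristic for which the symplectic arc algebras are formal.
\end{Remark}

\end{document}
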